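\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ZL}{\Z^{\sL}}
\newcommand{\ZR}{\Z^{\sR}}
\newcommand{\ZLR}{\Z^{\sL\sR}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\First}{First}
\DeclareMathOperator{\Last}{Last}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

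\title{Specifications for monotone juxtapositions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall and Slia\v{c}an proved that a bottom-to-top specification of a permutation class which tracks the appropriate extreme entry yields one for its juxtaposition with $\Av(21)$ or $\Av(12)$, and that regular and context-free specifications remain so. We give a short, self-contained and constructive proof. The monotone entries are inserted by a substitution, and a single lemma, which marks the first or last atom of a given kind, is then applied twice: once to fix the gridline, and once to find the new rightmost entry.
\end{abstract}

\section{Introduction}

One of the simplest ways to combine two permutation classes is to place them side by side. The \emph{juxtaposition} $\C\mid\D$, introduced by Atkinson~\cite{atkinson}, consists of the permutations that can be cut into a prefix order-isomorphic to a member of $\C$ and a suffix order-isomorphic to a member of $\D$, where either part may be empty. Juxtapositions are the smallest non-trivial grid classes, and they already present the main obstacle to counting grid classes exactly: a permutation may admit several cuts.

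When one of the two classes is monotone, Brignall and Slia\v{c}an overcame this obstacle in considerable generality. Our purpose is to give a simpler proof of their theorem, whose terms are explained in Section~\ref{sec-prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{bs}}]\label{thm:main}
Suppose that a permutation class $\C$ is given by a bottom-to-top specification, and that $\M$ is $\Av(21)$ or $\Av(12)$.
\begin{enumerate}[(i)]
\item If the specification tracks the rightmost entry, then $\C\mid\M$ has a specification that does too.
\item If it tracks the leftmost entry, then $\M\mid\C$ has a specification that does too.
\item If it tracks both entries, then each of $\C\mid\M$ and $\M\mid\C$ has a specification tracking both.
\item In each case the new specification can be taken to be context-free if the given one is context-free, and regular if the given one is regular.
\end{enumerate}
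\end{theorem}

Repeated use of parts (iii) and (iv) covers the $k\times1$ grid classes with at most one non-monotone cell.

\begin{corollary}[see {\cite[Corollary 1.2]{bs}}]\label{cor:skinny}
If $\C$ has a specification tracking its leftmost and rightmost entries, then so has $\M_1\mid\cdots\mid\M_{j-1}\mid\C\mid\M_{j+1}\mid\cdots\mid\M_k$, where each $\M_i$ is $\Av(21)$ or $\Av(12)$. The generating function of this class is algebraic, and it is rational if the specification of $\C$ is regular.
\end{corollary}

Rows consisting entirely of monotone cells had earlier been treated by Albert, Atkinson and Ru\v{s}kuc~\cite{aar} using regular languages, and by Bevan~\cite[Chapter 3]{bevan} using greedy griddings. Juxtapositions of a Catalan class with a monotone class were enumerated in~\cite{catalan}.

The proof of Theorem~\ref{thm:main} in~\cite{bs}, the only one we know of, inserts the monotone entries, enforces a canonical cut and identifies the new rightmost entry all at the same time. This takes six interdependent operators, defined by a table of 24 actions on atoms, nine rules for products and six for sequences. We perform the three tasks one after another. Insertion is then an ordinary substitution, and the other two tasks turn out to be mirror images: one looks for the first atom of a certain kind, and the other for the last. Both are accomplished by one operator, which has one rule for products and one for sequences, and makes no reference to permutations.

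The choice of cut and the reduction by symmetry are those of~\cite{bs}, and the idea of attaching a sequence of new points to each old one is used in~\cite{catalan,bs,lwqo}. Our operator is a variant of Brzozowski's derivative~\cite{brz}, which was applied to grammars in~\cite{mds}; rules of the same shape appear among those in~\cite{bs}. It may also be seen as a very small case of the classical product of a grammar with a finite automaton~\cite{bps}. What is new here is the reduction of the theorem to two uses of this operator. The proof relies on no result from these papers.

Section~\ref{sec-prelim} sets out the definitions, and Section~\ref{sec-proof} contains the proof. We work through an example in Section~\ref{sec-example}, and compare the two constructions in Section~\ref{sec-conclusion}.

\section{Specifications and permutation classes}\label{sec-prelim}

A \emph{permutation class} is a set of permutations closed under taking patterns, and $\Av(\beta)$ is the class of permutations avoiding $\beta$. Thus $\Av(21)$ and $\Av(12)$ consist of the increasing and the decreasing permutations. We write $\pi^r$ and $\pi^c$ for the reverse and the complement of $\pi$, and use the same notation for classes.

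\paragraph{Specifications}
We use the framework of Flajolet and Sedgewick~\cite{fs}. An \emph{expression} is built from atoms, class symbols, the neutral class $\E$ and the empty class $0$, by means of disjoint sum, non-commutative product and $\Seq$. A \emph{specification} is an expression $f$, together with finitely many equations $\Sy=f_\Sy$, one for each symbol $\Sy$ in use. It is \emph{regular} if it uses no symbols, and \emph{context-free} if it does not use $\Seq$.

The \emph{objects} of an expression are its finite derivations. An atom has one object, as does $\E$, while $0$ has none. An object of $g+h$ is an object of one specified summand, an object of $gh$ is an ordered pair, an object of $\Seq(g)$ is a finite sequence of objects of $g$, and an object of $\Sy$ is derived from an object of $f_\Sy$. The class specified is the class of objects of $f$. Reading the atoms of an object in order gives its \emph{word}, whose length is the \emph{size} of the object. Different objects may have the same word. As usual, each symbol must have finitely many objects of each size, and $\Seq$ is applied only to expressions with no object of size zero.

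The constant $0$ is only a convenience. It can be eliminated from a specification of a nonempty class by setting to $0$ each symbol that has no objects, deleting the terms that vanish, and using $\Seq(0)=\E$. For Corollary~\ref{cor:skinny} alone, we also need the standard facts that a class with a regular specification has a rational generating function~\cite{fs}, and that a class with a context-free specification has an algebraic one~\cite{cs}.

\paragraph{Tracking entries}
Let $T\subseteq\{\sL,\sR\}$. For a permutation $\pi$ of length $n$, let $w_T(\pi)$ be the word of length $n$ whose $i$th letter represents the entry of value $i$. This letter is $\Z$, with a superscript $\sL$ if $\sL\in T$ and the entry is leftmost, and a superscript $\sR$ if $\sR\in T$ and the entry is rightmost. The possible atoms are therefore $\Z$, $\ZL$, $\ZR$ and $\ZLR$. For instance, $w_{\{\sL,\sR\}}(213)=\Z\ZL\ZR$.

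A \emph{bottom-to-top specification of $\C$ tracking $T$} is a specification whose objects are in bijection with the members of $\C$, in such a way that the object for $\pi$ has word $w_T(\pi)$. The empty permutation may be included or omitted; our proof accepts either convention.

\paragraph{Three elementary operations}
The effect of each of the following is immediate from the definition of an object.

\begin{description}
\item[Substitution.] Simultaneously replace each atom $a$ by an expression $e_a$ that has no symbols and no object of size zero. A new object is an old object, together with a choice of an object of $e_a$ for each occurrence of each atom $a$. In particular, $a\mapsto0$ discards precisely the objects containing $a$. Atoms that we do not mention are left unchanged.
\item[Mirroring.] Write every product in the opposite order. Reversing all pairs and sequences matches the new objects with the old, and reverses their words.
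\item[Removing sequences.] Replace each $\Seq(g)$ by a new symbol $\Sy$ with equation $\Sy=\E+g\Sy$. The objects and their words are unaffected.
\end{description}

The first two operations preserve regularity. The third makes any specification context-free, so regularity is the only property that we need to follow through the proof.

\section{Marking and the proof of Theorem~\ref{thm:main}}\label{sec-proof}

\subsection{Marking an atom}

Let $X$ be a set of atoms, and take a new atom $\underline a$ for each $a\in X$. Given a specified class $\A$, form $\First_X(\A)$ by discarding the objects that contain no atom of $X$, and underlining the first atom from $X$ in each remaining object. Define $\Last_X(\A)$ in the same way, underlining the last such atom.

\begin{lemma}\label{lem:mark}
The classes $\First_X(\A)$ and $\Last_X(\A)$ have specifications, which are regular if that of $\A$ is.
\end{lemma}

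\begin{proof}
By mirroring, it is enough to consider $\First_X(\A)$. For each symbol $\Sy$ introduce two more, $\Sy^\circ$ and $\Sy'$. For an expression $g$, let $g^\circ$ be the result of replacing every atom of $X$ by $0$, and every symbol $\Sy$ by $\Sy^\circ$. Define $g'$ recursively: $a'=\underline a$ for $a\in X$, the other atoms and the constants $\E$ and $0$ are sent to $0$, the symbol $\Sy$ is sent to $\Sy'$, and
\[
(g+h)'=g'+h',\qquad (gh)'=g'h+g^\circ h',\qquad \Seq(g)'=\Seq(g^\circ)\,g'\,\Seq(g).
\]
To each equation $\Sy=f_\Sy$ add the equations $\Sy^\circ=(f_\Sy)^\circ$ and $\Sy'=(f_\Sy)'$. By substitution, the objects of $g^\circ$ are those of $g$ with no atom from $X$.

An object of $g'$ gives an object of $g$ when we forget the decorations and, in the last rule, join the three parts into one sequence. We claim that an object $t$ of $g$ arises in this way only if it contains an atom of $X$, and that it then arises exactly once, with the first such atom underlined.

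We use induction on the derivation $t$. The claim is clear for atoms and $\E$, and for sums and symbols it is just the inductive hypothesis. A pair $(t_1,t_2)$ arises from the first term of the product rule precisely when $t_1$ contains an atom of $X$, and from the second precisely when $t_1$ contains none and $t_2$ does. A sequence $(t_1,\dots,t_m)$ arises with $t_j$ as its middle part precisely when $t_j$ is the first of its terms to contain an atom of $X$. In both cases there is exactly one possibility if $t$ contains an atom of $X$, and none otherwise. The inductive hypothesis then says that the correct atom is underlined, in exactly one way.

Hence if $f$ specifies $\A$, then $f'$ specifies $\First_X(\A)$. The finiteness conditions are inherited, since the objects of $g^\circ$ and of $g'$ inject into those of $g$, preserving size. If there were no symbols, then none has been introduced.
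\end{proof}

\subsection{Appending an increasing sequence}

We cut each permutation at its last descent, which is the greedy gridding of~\cite{bs}. Given a permutation $\sigma$ of length $n\ge1$ and integers $k_1,\dots,k_{n+1}\ge0$, form a permutation by placing an increasing sequence to the right of $\sigma$, with $k_1$ of its entries below all of $\sigma$, with $k_i$ of them between the values $i-1$ and $i$ of $\sigma$ for $2\le i\le n$, and with $k_{n+1}$ above all of $\sigma$.

\begin{lemma}\label{lem:cut}
Each member of $(\C\mid\Av(21))\setminus\Av(21)$ is obtained exactly once, and nothing else is obtained, as $(\sigma;k_1,\dots,k_{n+1})$ ranges over the choices in which $\sigma\in\C$ is nonempty and some new entry lies below the rightmost entry of $\sigma$.
\end{lemma}

\begin{proof}
Such a choice gives a member of $\C\mid\Av(21)$ whose last descent is at position $n$, so the choice can be recovered from the permutation. Conversely, suppose that $\pi\in\C\mid\Av(21)$ has its last descent at position $n$. No increasing suffix of $\pi$ includes $\pi(n)$, so $\pi(1)\cdots\pi(n)$ lies within a prefix whose pattern is in $\C$. Its own pattern $\sigma$ is therefore in $\C$. The remaining entries increase, and the first of them is below $\pi(n)$.
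\end{proof}

\begin{proposition}\label{prop:append}
Suppose that $\sR\in T$. If $\C$ has a bottom-to-top specification tracking $T$, then so does $\C\mid\Av(21)$. The latter is regular if the former is.
\end{proposition}

\begin{proof}
We use a new atom $\Y$ for the entries of the increasing sequence.

\medskip\noindent\emph{Step 1: insert the entries.}
In the specification of $\C$, substitute $a\mapsto\Seq(\Y)\,a$ for every atom $a$, and call the resulting class $\B$. Its objects are the tuples $(\sigma;k_1,\dots,k_n)$ with $\sigma\in\C$ of length $n$. If $w_T(\sigma)=a_1\cdots a_n$, then the word of this object is $\Y^{k_1}a_1\cdots\Y^{k_n}a_n$.

\medskip\noindent\emph{Step 2: fix the gridline.}
The condition in Lemma~\ref{lem:cut} says exactly that this word contains an atom from $X=\{\Y,\ZR,\ZLR\}$, and that the first such atom is $\Y$. The objects satisfying it therefore form the class $\B_1$ obtained from $\First_X(\B)$ by the substitution
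\[
\underline{\Y}\mapsto\Y,\qquad \underline{\ZR}\mapsto0,\qquad \underline{\ZLR}\mapsto0.
\]
Put $\G=\B_1\times\Seq(\Y)$, where the second factor supplies $k_{n+1}$. By Lemma~\ref{lem:cut}, the objects of $\G$ correspond bijectively to the permutations $\pi\in(\C\mid\Av(21))\setminus\Av(21)$. The word of each object lists the entries of $\pi$ from bottom to top, and contains at least one $\Y$.

\medskip\noindent\emph{Step 3: find the rightmost entry.}
The leftmost entry of $\pi$ is that of $\sigma$. The rightmost is the highest new entry, that is, the last $\Y$. So form $\Last_{\{\Y\}}(\G)$, which discards nothing, and substitute
\[
\underline{\Y}\mapsto\ZR,\qquad \Y\mapsto\Z,\qquad \ZR\mapsto\Z,\qquad \ZLR\mapsto\ZL.
\]
The object for $\pi$ now has word $w_T(\pi)$.

\medskip
Finally, add the increasing permutations. These are specified by $\E+\Seq(\Z)\ZR$ if $T=\{\sR\}$, and by $\E+\ZLR+\ZL\Seq(\Z)\ZR$ if $T=\{\sL,\sR\}$. We have used only substitutions, Lemma~\ref{lem:mark}, and a product and a sum with expressions free of symbols. Each of these produces a specification and preserves regularity.
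\end{proof}

\subsection{Symmetries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The word $w_T(\pi^c)$ is the reversal of $w_T(\pi)$, so mirroring turns a specification of a class into one of its complement, tracking the same entries. Interchanging the superscripts $\sL$ and $\sR$ turns it into a specification of the reverse class, with the roles of the leftmost and rightmost entries exchanged. Both operations preserve regularity. Since
\[
\C\mid\Av(12)=(\C^c\mid\Av(21))^c\qquad\text{and}\qquad \M\mid\C=(\C^r\mid\M^r)^r,
\]
Proposition~\ref{prop:append} gives (i) and (ii) when applied with $T=\{\sR\}$, and (iii) when applied with $T=\{\sL,\sR\}$. It also gives the regular case of (iv). The context-free case follows by removing sequences from the resulting specification.
\end{proof}

\section{An example}\label{sec-example}

We first follow a single permutation through the construction. For $\pi=416235$ we have $\sigma=213$ and $(k_1,k_2,k_3,k_4)=(0,2,1,0)$. With both extreme entries tracked, its word evolves as
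\[
\Z\ZL\ZR\ \longrightarrow\ \Z\Y\Y\ZL\Y\ZR\ \longrightarrow\ \Z\Y\Y\ZL\underline{\Y}\ZR\ \longrightarrow\ \Z\Z\Z\ZL\ZR\Z.
\]
The second word survives Step 2 because a $\Y$ precedes $\ZR$, and the last correctly records that $4$ is leftmost and $5$ is rightmost.

Now consider the class $\Av(321)\mid\Av(21)$. The nonempty members of $\Av(321)$ have the specification $\A=\D\A\Z+\D\ZR$, where $\D=\E+\D\D\Z$; see~\cite[Section 4]{bs}. Abbreviate $\Seq(\Y)$ to $\PP$. After Step 1 the equations read
\[
\A=\D\A\PP\Z+\D\PP\ZR,\qquad \D=\E+\D\D\PP\Z.
\]
In Step 2 the symbol $\A^\circ$ has no objects, and we gain the equations
\begin{align*}
\D^\circ&=\E+\D^\circ\D^\circ\Z,\\
\D'&=\D'\D\PP\Z+\D^\circ\D'\PP\Z+\D^\circ\D^\circ\Y\PP\Z,\\
\A'&=\D'\A\PP\Z+\D^\circ\A'\PP\Z+\D'\PP\ZR+\D^\circ\Y\PP\ZR,
\end{align*}
with $\G=\A'\PP$. Step 3 does not alter the number of objects of any size, so it can be skipped if we only wish to count.

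Let $c=c(z)$ be the Catalan generating function, and put $u=z/(1-z)$ and $d=c(u)$. The generating functions of $\D^\circ$, $\D$, $\A$ and $\D'$ are $c$, $d$, $d-1$ and $d-c$. That of $\A'$ is therefore
\[
\frac{ud(d-c)+zuc}{1-uc}=d-1-z(1-z)c^3,
\]
where we have used $ud^2=d-1$ and $1-z-zc=c^{-2}$. Multiplying by $1/(1-z)$ and adding the increasing permutations gives
\[
\frac{1}{1-z}\,c\!\left(\frac{z}{1-z}\right)-z\,c(z)^3=1+z+2z^2+6z^3+23z^4+98z^5+434z^6+\cdots,
\]
in agreement with~\cite{catalan,bs}.

\section{Concluding remarks}\label{sec-conclusion}

\paragraph{The six operators}
The operators of~\cite{bs} can be read off from our construction. Up to the final renaming of atoms, a symbol $\Sy$ after Step 1 is their $\Omega_{\circ\circ}(\Sy)$, its objects without $\Y$ form $\Omega_\epsilon(\Sy)$, and the symbol $\Sy'$ after Step 2 is $\Omega_{\bullet\circ}(\Sy)$. Marking the last $\Y$ in $\Sy$ and in $\Sy'$ gives $\Omega_{\circ\bullet}(\Sy)$ and $\Omega_\bullet(\Sy)+\Omega_{\bullet\bullet}(\Sy)$ respectively. The two methods thus lead to much the same equations, and we claim no saving in their number. The saving is in the proof, where the rules for these operators no longer have to be found or checked individually.

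\paragraph{Weaker hypotheses}
Downward closure was used only in Lemma~\ref{lem:cut}, and only to pass to a prefix. Proposition~\ref{prop:append} therefore holds for every set of permutations that is closed under deleting the rightmost entry.

\end{document}
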